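# EXACT ASYMPTOTICS FOR BRIDGES AND NETWORKS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

Foley and McDonald showed that the steady state probability of a long queue at one node of a network is asymptotically an exponential times the Green function of a twisted Markov additive process. We give a short proof of this theorem and of the ratio limit theorem behind it. After a random change of time, the additive component contains an independent Poisson process. This one fact shows that the Green function is both subexponential and asymptotically shift invariant. The twisted steady state is the potential of a finite signed measure, so dominated convergence finishes the proof.

We also recover the polynomial factors for two node networks. An example shows that a tail bound which the original proof uses, but does not list as a hypothesis, cannot be dropped from the ratio limit theorem.

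**1. Introduction.** Section 2 proves the ratio limit theorem of Foley and McDonald ([3], Theorem 1). Section 3 deduces their main result, the sharp asymptotics of the steady state ([3], Theorem 4), and then treats two node networks ([3], Theorem 5). Section 4 compares our statements with theirs. No result of [3] is used.

Call the additive component the *level* and the Markovian component the *phase*. In the bridge case the twisted phase is null recurrent or transient, so the Green function $g(\ell)$ at level $\ell$ tends to zero and the renewal theorem says too little. The main difficulty is to show that $g(\ell-1)\sim g(\ell)$.

In [3], the limit $g(\ell)^{1/\ell}\to1$ comes from Feynman–Kac transforms, ladder heights and an age process. The limit $g(\ell-1)/g(\ell)\to1$ then comes from the Bernoulli part decomposition of [11] with three successive truncations. Here both follow from the factorization of a matrix exponential: the first by the Cauchy–Schwarz inequality, and the second by comparing neighboring Poisson probabilities. The passage to the steady state, which in [3] requires time reversal, level crossings and overshoot estimates, becomes one subtraction.

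Several ingredients are old. Splitting off a smoothing component to obtain a ratio limit goes back at least to Kingman and Orey [8], and our Poisson factor is a continuous time relative of the Bernoulli part in [3]. Our use of Cauchy–Schwarz is a strict form of Kingman's convexity of the spectral radius [7]. Identifying subsequential limits as harmonic functions and invariant measures follows Kesten [6] and [3]. The subtraction is the standard formula for a killed Green function, which Ignatiouk-Robert and Loree [5] use in the same way for Martin kernels.

The closest later work is that of Ignatiouk-Robert [4], who extends the ratio limit theorem to higher dimensions. She keeps the Bernoulli part decomposition and obtains subexponential decay from sample path large deviations. Adan, Foley and McDonald [1] study steady states through a process started at the rare event. For skip free walks in the quadrant, exact asymptotics are available by complex analysis [9, 10], but those results do not cover a general phase space.

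**2. Markov additive processes and the ratio limit theorem.** Let $(V,Z)$ be a Markov chain on $\mathbb Z\times\hat S$, with $\hat S$ countable, whose kernel $J$ is invariant under shifts of the level. For any such kernel write $J_{ij}(x)=J((0,i),(x,j))$ and $\hat J(i,j)=\sum_xJ_{ij}(x)$. We number the assumptions as in [3].

A0. There is a positive function $h(x,i)=e^{\alpha x}\hat h(i)$, with $\alpha>0$, such that $Jh=h$.

The twisted chain $\mathcal W=(\mathcal V,\mathcal Z)$ has kernel $\mathcal J(z,w)=J(z,w)h(w)/h(z)$. Fix a phase $\sigma$ and put

$$\mathcal G=\sum_{n\ge0}\mathcal J^n,\qquad g_{ij}(\ell)=\mathcal G((0,i),(\ell,j)),\qquad g=g_{\sigma\sigma}.$$

A1. There are $\beta>0$ and $M\ge1$ such that, starting from level 0,

$$\text{(a) } \mathrm E\big(e^{(\alpha+\beta)V[1]}\mid Z[0],Z[1]\big)\le M,\qquad \text{(b) } \mathrm E\big(e^{\beta|\mathcal V[1]|}\mid \mathcal Z[0],\mathcal Z[1]\big)\le M.$$

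A3. With probability one, $\mathcal V[n]\to\infty$. (We use only that $\mathcal G$ is finite.)

A4. The spectral radius of $\hat{\mathcal J}$ is one; that is, $\sum_n\rho^n\hat{\mathcal J}^n(\sigma,\sigma)=\infty$ for every $\rho>1$.

A5. Up to scaling, $\hat{\mathcal J}$ has exactly one invariant measure $\varphi$.

A5.5. Every positive harmonic function of $\hat{\mathcal J}$ is constant.

A6. We have $g_{ij}(0)>0$ for all $i,j$. There are $m_0$ and $\delta_0>0$ such that $\max_{1\le m\le m_0}\mathcal J^m_{ii}(1)\ge\delta_0$ for all $i$.

A7. There is a function $u$ with $g_{k\sigma}\le u(k)g$ for all $k$, and $\sum_k\hat{\mathcal J}(i,k)u(k)<\infty$ for all $i$.

A7\*. There is a function $u^*$ with $g_{\sigma k}\le u^*(k)g$ for all $k$, and $\sum_ku^*(k)\hat{\mathcal J}(k,j)<\infty$ for all $j$. (This is A7 for the reversed and reflected kernel $\varphi(k)\mathcal J_{kj}(x)/\varphi(j)$, with $\varphi$ absorbed into $u^*$.)

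Only part (a) of A1 is displayed in [3]. The uniform exponential decay in (b) is treated there as a consequence of (a), and is used in the proof of their Proposition 4. It does follow from (a), with new constants, if $\mathrm E(e^{\alpha V[1]}\mid Z[0],Z[1])$ is bounded away from zero, for instance if downward jumps are bounded. In general it does not follow, and Section 4.1 shows that Theorem 1 is false without it.

THEOREM 1. *Under these assumptions, for every state $z$ and phase $j$,*

$$\frac{\mathcal G(z,(\ell,j))}{g(\ell)}\to\frac{\varphi(j)}{\varphi(\sigma)}\qquad\text{as }\ell\to\infty. \tag{1}$$

Since $G(z,w):=\sum_nJ^n(z,w)=\mathcal G(z,w)h(z)/h(w)$, it follows that

$$\frac{\mathcal G(z,(\ell,i))}{\mathcal G(w,(\ell,j))}\to\frac{\varphi(i)}{\varphi(j)},\qquad \frac{G(z,(\ell,i))}{G(w,(\ell,j))}\to\frac{h(z)\,\varphi(i)/\hat h(i)}{h(w)\,\varphi(j)/\hat h(j)}. \tag{2}$$

On the way to (1) we prove, for all $i$ and $j$,

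$$g_{ij}(\ell)^{1/\ell}\to1, \tag{3}$$

$$g_{ij}(\ell-1)\sim g_{ij}(\ell). \tag{4}$$

The probability of ever visiting $(x,k)$ from $(0,i)$ is $g_{ik}(x)/g_{kk}(0)$. Hence

$$g_{ik}(x)\le g_{kk}(0),\qquad g_{ij}(x+x')\ge g_{ik}(x)\,g_{kj}(x')/g_{kk}(0). \tag{5}$$

Taking $x=0$ or $x'=0$ and using A6, we obtain constants $C_i$ such that, for all $k$ and at all levels,

$$C_i^{-1}g_{\sigma k}\le g_{ik}\le C_i\,g_{\sigma k},\qquad C_i^{-1}g_{k\sigma}\le g_{ki}\le C_i\,g_{k\sigma}. \tag{6}$$

In particular, the choice of $\sigma$ is immaterial. Below, $C$ and $c$ are positive constants that may change from line to line.

2.1. *The Poisson factor.* At each ring of a rate one Poisson clock, let the twisted chain take a geometric number of steps. More precisely, put $b=1/(2M)$ and

$$L=(1-b)\sum_{m\ge1}b^{m-1}\mathcal J^m,\qquad H_t=e^{t(L-I)}.$$

For $k\ge1$ we have $L^k=\sum_{n\ge k}\binom{n-1}{k-1}(1-b)^kb^{n-k}\mathcal J^n$. So for $0\le c<1$ and $r=1/(1-c)$,

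$$\int_0^\infty e^{ct}H_t\,dt=\sum_{k\ge0}r^{k+1}L^k=rI+(1-b)r^2\sum_{n\ge1}\big(b+(1-b)r\big)^{n-1}\mathcal J^n. \tag{7}$$

At $c=0$ this equals $bI+(1-b)\mathcal G$. Off the diagonal, the time change merely multiplies the Green function by a constant.

Fix $i,j$ and let $q_t(\ell)=H_t((0,i),(\ell,j))$. For a sequence $q$, write $\tilde q(\gamma)=\sum_\ell e^{\gamma\ell}q(\ell)$. Undoing the twist gives

$$\sum_\ell e^{\gamma\ell}\mathcal J^n_{ij}(\ell)\le\frac{\hat h(j)}{\hat h(i)}\,\mathrm E_{(0,i)}e^{(\alpha+\gamma)V[n]}.$$

The expectation is 1 when $\gamma=-\alpha$, and is at most $M^n$ when $\gamma=\beta$, by A1(a). Since $(1-b)\sum_mb^{m-1}M^m\le2M$, we get

$$\tilde q_t(\beta)\le Ce^{2Mt},\qquad\text{and}\qquad\tilde q_t(-\alpha)\le1\ \text{ if }i=j. \tag{8}$$

Let $\mathsf p_\lambda$ be the Poisson distribution with mean $\lambda$.

LEMMA 1. *There is $\delta>0$ such that $q_t=\mathsf p_{\delta t}*\nu_t$ for all $t$, where $\nu_t$ is a subprobability on $\mathbb Z$.*

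PROOF. Let $T$ be the kernel that raises the level by one and keeps the phase. By A6, $L\ge\delta T$ with $\delta=(1-b)b^{m_0-1}\delta_0$. Thus $R=L-\delta T$ is nonnegative, with row sums $1-\delta$. It commutes with $T$ because it is shift invariant. Therefore

$$H_t=e^{\delta t(T-I)}\,e^{t(R-(1-\delta)I)}.$$

The first factor adds a Poisson variable to the level, and the second is a stochastic kernel. □

2.2. *Proof of* (3). By (6) we may take $i=j=\sigma$. By (5) and A6, the sequence $\log(g(\ell)/g(0))$, $\ell\ge0$, is finite, nonpositive and superadditive. Fekete's lemma shows that $g(\ell)^{1/\ell}$ has a limit, which is at most 1.

Suppose the limit is less than 1. As $g$ is bounded, we can choose $\gamma\in(0,\alpha]$ so small that $\tilde g(\gamma)<\infty$ and $c:=\delta(\cosh\gamma-1)/2<1$. Then $\int_0^\infty\tilde q_t(\gamma)\,dt=b+(1-b)\tilde g(\gamma)$ is finite. Also $\tilde q_t(-\gamma)\le1$, by (8), the bound $\tilde q_t(0)\le1$ and convexity. Lemma 1 and Cauchy–Schwarz give

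$$\tilde q_t(\gamma)\ge\tilde q_t(\gamma)\tilde q_t(-\gamma)=e^{4ct}\,\tilde\nu_t(\gamma)\tilde\nu_t(-\gamma)\ge e^{4ct}\,\tilde\nu_t(0)^2=e^{4ct}\,\tilde q_t(0)^2.$$

Hence

$$e^{ct}\tilde q_t(0)\le e^{-ct}\tilde q_t(\gamma)^{1/2}\le e^{-2ct}+\tilde q_t(\gamma),$$

which is integrable. By (7), $\sum_n\rho^n\hat{\mathcal J}^n(\sigma,\sigma)<\infty$ with $\rho=b+(1-b)/(1-c)>1$. This contradicts A4. □

2.3. *Proof of* (4). Fix $\varepsilon>0$. For all $\lambda>0$ and $k\in\mathbb Z$,

$$|\mathsf p_\lambda(k-1)-\mathsf p_\lambda(k)|\le\varepsilon\,\mathsf p_\lambda(k)+Ce^{-c\lambda}.$$

For $|k-\lambda|\le\varepsilon\lambda$ this follows from $\mathsf p_\lambda(k-1)=(k/\lambda)\mathsf p_\lambda(k)$, and for other $k$ from Chernoff's bound. Convolving with $\nu_t$ gives

$$|q_t(\ell-1)-q_t(\ell)|\le\varepsilon\,q_t(\ell)+Ce^{-ct}.$$

By (8), the left side is also at most $Ce^{2Mt-\beta\ell}$. Integrate over $t$, using the latter bound for $t\le\beta\ell/(4M)$ and the former for larger $t$. By (7), for $\ell\ge2$,

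$$|g_{ij}(\ell-1)-g_{ij}(\ell)|\le\varepsilon\,g_{ij}(\ell)+Ce^{-c\ell}.$$

The last term is $o(g_{ij}(\ell))$ by (3), and $\varepsilon$ is arbitrary. □

2.4. *Proof of* (1). We first note that

$$g(\ell-x)\le Ce^{\beta|x|}g(\ell)\qquad\text{for all }\ell\ge0,\ x\in\mathbb Z. \tag{9}$$

For $x\le\ell$ this holds because the increments of $\log g$ tend to zero, by (4). The case $x>\ell$ reduces to $x=\ell$, since $g\le g(0)$.

By (6), any sequence of levels tending to infinity has a subsequence along which $g_{ij}(\ell)/g(\ell)\to B(i,j)\in(0,\infty)$ for all $i,j$. By (4), $g_{ij}(\ell-x)/g(\ell)$ has the same limit for each fixed $x$. For $\ell\ne0$, splitting off the first or the last step gives

$$g_{ij}(\ell)=\sum_{k,x}\mathcal J_{ik}(x)\,g_{kj}(\ell-x)=\sum_{k,x}g_{ik}(\ell-x)\,\mathcal J_{kj}(x). \tag{10}$$

Divide by $g(\ell)$. By (6), (9), A7 and A7\*, the summands are at most $C\mathcal J_{ik}(x)u(k)e^{\beta|x|}$ and $Cu^*(k)\mathcal J_{kj}(x)e^{\beta|x|}$, respectively. These bounds are summable by A1(b), A7 and A7\*. Dominated convergence yields

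$$B=\hat{\mathcal J}B=B\hat{\mathcal J}.$$

Since $B(\sigma,\sigma)=1$, assumptions A5.5 and A5 force $B(i,j)=\varphi(j)/\varphi(\sigma)$. All subsequential limits agree, and (1) follows. □

This was the only use of A1(b). It is unnecessary if each phase has finitely many predecessors and successors, since (a) then gives summability once $\beta\le\alpha$. It is also unnecessary if $\hat{\mathcal J}$ is recurrent. In that case Fatou's lemma gives $B\ge\hat{\mathcal J}B$ and $B\ge B\hat{\mathcal J}$, and recurrence forces equality.

**3. Asymptotics of the steady state.** Let $\blacktriangle\subset\mathbb Z\times\hat S$ be a boundary. Let $W$ be an irreducible chain with stationary probability $\pi$, on a subset $\mathbb S$ of $\mathbb Z\times\hat S$ that contains the complement of $\blacktriangle$. Its kernel $K$ satisfies $K(z,w)=J(z,w)$ for $z\in\mathbb S$ and $w\notin\blacktriangle$. Put $\triangle=\mathbb S\cap\blacktriangle$ and $\mathcal T=\inf\{n\ge1:\mathcal W[n]\in\blacktriangle\}$.

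B1. For all large $\ell$, $\sup_{z\in\blacktriangle}\mathcal G(z,(\ell,\sigma))\le Cg(\ell)$.

B2. For some $z\in\triangle$, $\mathrm P_z(\mathcal T=\infty)>0$.

B3. For each $j$, $(\ell,j)\in\mathbb S\setminus\triangle$ when $\ell$ is large.

B4. The sum $\sum_{z\in\triangle}\pi(z)h(z)$ is finite.

THEOREM 2. *Under* B1–B4 *and the assumptions of Theorem 1, for every phase $j$,*

$$\pi(\ell,j)\sim f\,e^{-\alpha\ell}\,\frac{\varphi(j)}{\hat h(j)\varphi(\sigma)}\,g(\ell),\qquad\text{where }f=\sum_{z\in\triangle}\pi(z)h(z)\mathrm P_z(\mathcal T=\infty).$$

*The assumptions of Theorem 1 may be replaced by* A0, A3, *irreducibility of $\hat{\mathcal J}$ and the limit* (1).

PROOF. Let $\lambda$ be the restriction of $\pi h$ to $\triangle$, and let

$$\lambda'=\sum_z\lambda(z)\,\mathrm P_z(\mathcal T<\infty,\ \mathcal W[\mathcal T]\in\cdot\,).$$

By B4, both are finite measures on $\blacktriangle$. Their masses differ by $f$, which is positive by B2.

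Let $w=(\ell,j)$ with $\ell$ large. Decompose the stationary chain at its last visit to $\triangle$ before it is found at $w$. The path from that visit onward has the same probability under $K$ as under $J$. Twisting this path and then applying the strong Markov property at $\mathcal T$, we get

$$\pi(w)h(w)=\sum_z\lambda(z)\,\mathrm E_z\sum_{n<\mathcal T}\mathbf 1\{\mathcal W[n]=w\}=\sum_{z\in\blacktriangle}\big(\lambda(z)-\lambda'(z)\big)\,\mathcal G(z,w). \tag{11}$$

Choose $x$ with $g_{j\sigma}(x)>0$. By (5), B1 and (1), uniformly in $z\in\blacktriangle$,

$$\mathcal G(z,w)\le C\,\mathcal G(z,(\ell+x,\sigma))\le Cg(\ell+x)\le Cg(\ell).$$

Divide (11) by $g(\ell)$. By (1) and dominated convergence, the right side tends to $f\varphi(j)/\varphi(\sigma)$. □

3.1. *Networks with two nodes.* Let $\hat S=\{0,1,\ldots\}$ and $\sigma=0$. Let $\mathbb S$ be the nonnegative quadrant and $\blacktriangle=\{(x,y):x\le0\}$. Suppose the phase changes by at most one in each step, and the increments of $J$ have the same law from all phases $y\ge1$.

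Fix $\theta=(\theta_1,\theta_2)$ with $\theta_1>0$, and put $\mathcal I(z,w)=J(z,w)e^{\theta\cdot(w-z)}$. Let $P,S,Q,P_0,S_0$ be the generating functions, in a variable $\zeta$, of $\mathcal I_{12},\mathcal I_{11},\mathcal I_{10},\mathcal I_{01},\mathcal I_{00}$. As in [3], they are assumed to converge in an annulus around the unit circle. Call their values at one $p,s,q,p_0,s_0$. Assume that $p,q,p_0>0$, that $p+s+q=1$, and that $\kappa:=1-p_0-s_0\ge0$. The two cases below correspond to $\theta=\theta^b$ and $\theta=\theta^j$ in [3].

*The bridge case.* Here $p=q$ and $d:=(P+S+Q)'(1)>0$. The only point of the unit circle with $S(\zeta)=s$ and $P(\zeta)Q(\zeta)=pq$ is $\zeta=1$. (This restates the condition on periods in [3].)

*The jitter case.* Here $p<q$ and $\kappa=0$. The stationary mean $\tilde d$ of the level increments of $\mathcal I$ is positive. The possible displacements between returns to phase 0 generate $\mathbb Z$.

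Define

$$a(y)=1+\kappa y/p_0,\qquad\mu(0)=1,\qquad\mu(y)=(p_0/p)(p/q)^y\quad(y\ge1).$$

In both cases $\hat{\mathcal I}a=a$, so $h(x,y)=e^{\theta_1x+\theta_2y}a(y)$ satisfies A0. The measure $\varphi=\mu a^2$ is reversible for $\hat{\mathcal J}$.

THEOREM 3. *Assume* B4, *and in the bridge case also* B1. *Then $f>0$ and*

$$\pi(\ell,y)\sim f\,e^{-\theta_1\ell-\theta_2y}\,\mu(y)a(y)\,\psi(\ell),$$

*where*

$$\psi(\ell)=\begin{cases}\dfrac{p_0}{2\kappa^2}\sqrt{\dfrac d{\pi p}}\;\ell^{-3/2}&\text{in the bridge case with }\kappa>0,\\[2ex] \dfrac1{p_0}\sqrt{\dfrac p{\pi d}}\;\ell^{-1/2}&\text{in the bridge case with }\kappa=0,\\[2ex] \big(\tilde d\,\sum_y\mu(y)\big)^{-1}&\text{in the jitter case.}\end{cases}$$

PROOF. Let $d(y)$ be the mean increment of $\mathcal V$ from phase $y$. The increments have bounded second moments, so the martingale law of large numbers gives $\mathcal V[n]=\sum_{m<n}d(\mathcal Z[m])+o(n)$. In the jitter case it follows that $\mathcal V[n]/n\to\tilde d$. In the bridge case $\varphi$ has infinite mass, so $\mathcal Z$ spends a vanishing fraction of time in each finite set. As $d(y)\to d$, we get $\mathcal V[n]/n\to d$. This proves A3.

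By A3 and shift invariance, $\mathcal W$ avoids $\blacktriangle$ with positive probability from some state far to the right. Since $W$ is irreducible, that state can be reached from a point of $\triangle$ without returning to $\triangle$. This proves B2, and B3 is clear.

Let $g^0_{ij}=\sum_n\mathcal I^n_{ij}$, so that $g_{ij}=g^0_{ij}\,a(j)/a(i)$. By Theorem 2, it remains to show

$$g^0_{ij}(\ell)\sim a(i)a(j)\mu(j)\psi(\ell), \tag{12}$$

since this gives both (1) and $g\sim\psi$.

Let $N(\zeta)$ be the generating function of $\mathcal I$-paths from phase 1 to phase 1 that avoid phase 0, including the empty path. Then $N=1+SN+PQN^2$. Also $qN(1)=1$, because the phase is certain to fall from 1 to 0. A first return to phase 0 has generating function $F=S_0+P_0NQ$. Splitting a path according to its lowest phase $m$ shows that $g^0_{ij}$ has generating function

$$\Gamma=\sum_{m=1}^{i\wedge j}(NQ)^{i-m}N(PN)^{j-m}+\frac{(NQ)^i\,Y_j}{1-F}, \tag{13}$$

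where $Y_0=1$, $Y_j=P_0N(PN)^{j-1}$ for $j\ge1$, and $1/(1-F)$ stands for $\sum_kF^k$.

In the jitter case, $F$ is the generating function of a probability law with mean $\tilde d\sum_y\mu(y)$. We use the renewal theorem ([13], Section 24): if the steps of a random walk generate $\mathbb Z$ and have finite positive mean, then the expected number of visits to $\ell$ tends to the reciprocal of that mean. The coefficients of $1/(1-F)$ are therefore bounded, by (5), and tend to the constant $\psi$. The first sum in (13) has summable coefficients. Those of $(NQ)^iY_j$ are nonnegative and add up to $\mu(j)$. Bounded convergence gives (12).

Now consider the bridge case, and let $|\zeta|=1$. The coefficients of $N$ are nonnegative and its constant term is positive. So $|N(\zeta)|=N(1)$ forces $\zeta^x=1$ for every displacement $x$ counted by $N$. This implies $S=s$ and $PQ=pq$, and hence $\zeta=1$. For $\zeta\ne1$ we thus have $|N|<1/p$. Consequently $|F|<1$, and $\Delta:=1-S-2PQN$ has positive real part. The quadratic equation for $N$ gives

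$$\Delta=\sqrt{(1-S)^2-4PQ},\qquad N=\frac2{1-S+\Delta},$$

with the principal square root. It follows that $\Gamma$ is smooth on the circle away from 1.

The radicand vanishes at 1 with derivative $-4pd$. Near 1, therefore, $N$ is an analytic function of $\omega=\sqrt{1-\zeta}$. With $\eta=\omega\sqrt{d/p}$,

$$pN=1-\eta+O(\omega^2),\qquad1-F=\kappa+p_0\eta+O(\omega^2).$$

Thus $\Gamma$ has a convergent expansion $\sum_{k\ge-1}c_k\omega^k$. If $\kappa=0$, then $c_{-1}=\mu(j)\sqrt{p/d}/p_0$. If $\kappa>0$, then $c_{-1}=0$ and, since $\sum_{m=1}^{i\wedge j}(i+j-2m+1)=ij$,

$$c_1=-\sqrt{\frac dp}\left(\frac{ij}p+\frac{\mu(j)}\kappa\Big(i+j+\frac{p_0}\kappa\Big)\right)=-\sqrt{\frac dp}\;\frac{p_0}{\kappa^2}\,a(i)a(j)\mu(j).$$

The numbers $g^0_{ij}(\ell)$ are the Fourier coefficients of $\Gamma$. For $\kappa>0$ this follows from absolute convergence. For $\kappa=0$, replace $F$ by $rF$ and let $r\uparrow1$, using $|1-rF|\ge r|1-F|$ and the integrability of $1/(1-F)$.

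We finish by Darboux's method. Subtracting $\sum_{k\le4}c_k\omega^k$ from $\Gamma$ leaves a $C^2$ function on the circle, whose Fourier coefficients are $O(\ell^{-2})$. Even powers of $\omega$ are polynomials in $\zeta$. By the binomial series, the coefficients of $\zeta^\ell$ in $\omega^{-1}$ and $\omega$ are asymptotic to $\ell^{-1/2}/\sqrt\pi$ and $-\ell^{-3/2}/(2\sqrt\pi)$. The coefficient in $\omega^3$ is $O(\ell^{-5/2})$. This proves (12). □

**4. Comparison with the original statements.** Assumptions A2, A2.5 and B1a of [3] were not needed, and our B1 is their B1b. The jitter case of Theorem 3 goes back to [2, 12].

A few printed formulas in [3] differ from ours.

- Their version of the second limit in (2) inverts the factors $\hat h$ and omits the starting levels.
- Their (47) has $a(y)^2$ in place of $a(y)$. Their Section 8 uses the first power.
- Their (48) omits $\mu(y)$, and their constant $C_0$ omits $1/p_0$.
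- Their Theorem 5(c) imposes B4 but writes the sum without the factor $a(y)$. Their Section 7.3 includes it.

The remaining difference is that we list A1(b). The example below satisfies every printed hypothesis of their Theorem 1, yet (1) fails. It concerns the ratio limit theorem only. We do not know whether the boundary assumptions of [3] make A1(b) redundant in Theorem 2; their proof of that theorem uses it, as ours does.

4.1. *Theorem 1 fails without* A1(b). Take $\hat S=\mathbb Z$ and $\sigma=0$. Let $D=\{n_1,n_2,\ldots\}$, where $n_1=2$ and the terms $n_{k+1}\ge n_k^2$ are chosen below. We define $\mathcal J$ first. From $(x,y)$ the chain moves to $(x+1,y)$ with probability $1/2$. Otherwise it changes phase, with the following conditional probabilities:

- if $y=n\in D$, it moves to $(x,1-n)$ with probability $n^{-3}$;
- if $y=0$, it moves to $(x-n,-2n)$ with probability $n^{-4}$, for each $n\in D$;
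- with the remaining probability, written $1-r_y$, it moves to $(x,y+1)$.

Note that $\sum_yr_y<1/4$. The level gained during one stay in a phase has law $\xi(x)=2^{-x-1}$, $x\ge0$, which has mean 1.

For A0, put $v(y)=(2/3)^{|y|}$ for $y\le0$. The function $2^{-x}v(y)$ is harmonic for $\mathcal J$ if we continue $v$ by

$$(1-r_y)v(y+1)=\tfrac32v(y)-e_y\qquad(y\ge0).$$

Here $e_0=\sum_{n\in D}n^{-4}(8/9)^n$, $e_n=n^{-3}(2/3)^{n-1}$ for $n\in D$, and $e_y=0$ otherwise. Since $e_y\le r_y$, induction gives $v(y)\ge1$ for $y\ge0$. With $h=2^x/v(y)$, the kernel $J(z,w)=\mathcal J(z,w)h(z)/h(w)$ is stochastic and satisfies A0. The level never rises by more than one, so A1(a) holds.

Assumption A6 is immediate, as are the irreducibility and aperiodicity conditions A2 and A2.5 of [3]. Eventually the phase only increases, which gives A3. The excursion from phase 0 that turns back at $n\in D$ lasts at least $2n$ steps and has probability at least $n^{-3}/2$. This gives A4.

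A harmonic function of $\hat{\mathcal J}$ is constant on $y\le0$, and then everywhere by induction. This gives A5.5. The balance equations determine $\varphi$ recursively from $\varphi(0)$, first for $y>0$ and then for $y<0$. The solution is positive, because the total subtracted in the second recursion is at most $\varphi(0)\sum_yr_y$. This gives A5.

Every phase has finitely many predecessors, so A7\* follows from (6). Likewise, A7 needs checking only at $i=0$. The excursion that turns back at $n$ consists of $2n$ stays, as does the passage from $-2n$ to 0. Hence

$$g\ge\tfrac12n^{-3}\,\xi^{*2n}*g=\tfrac12n^{-3}g_{-2n,0}.$$

We may take $u(-2n)=2n^3$, and A7 holds because $\sum_{n\in D}1/n<\infty$.

We now bound $g(n)$ for $n=n_k$. Decomposing into excursions gives

$$g\le2\xi*\sum_{r\ge0}\Big(\sum_{m\in D}(\rho_m+\rho'_m)\Big)^{*r},\qquad\rho_m=m^{-3}\xi^{*2m},\quad\rho'_m=m^{-4}\xi^{*(2m+1)}(\cdot+m).$$

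Let $U$ be the same sum over $r$ with only the indices $m<n$ retained. It depends only on $n_1,\ldots,n_{k-1}$, has mass at most 2, and has exponential tails on both sides. The terms containing an index larger than $n$, or at least two indices equal to $n$, have total mass $O(n^{-6})$. Therefore

$$g(n)\le2(\xi*U)(n)+2(\xi*U*U*\rho_n)(n)+2(\xi*U*U*\rho'_n)(n)+O(n^{-6}).$$

For fixed $U$, the first two terms are exponentially small in $n$. For the second, this is because $\xi^{*2n}$ is concentrated near $2n$. Choose $n_k$ so large that both are below $n^{-6}$. The third term is $O(n^{-9/2})$ by the local central limit theorem. Hence $g(n)\le Cn^{-9/2}$ on $D$.

The local central limit theorem also shows that a single term of the first sum in (10) satisfies

$$\mathcal J_{0,-2n}(-n)\,g_{-2n,0}(2n)\ge\tfrac12n^{-4}\,\xi^{*2n}(2n)\ge c\,g(n).$$

Take $i=j=0$ and $\ell=n$ in (10), divide by $g(n)$, and let $n\to\infty$ in $D$. If (1) held, Fatou's lemma would show that the other terms contribute at least 1 in the limit. This gives $1\ge1+c$, so (1) fails.
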